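\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[theo]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{{\tt i}}
\newcommand{\bV}{\mathbf V}
\newcommand{\bS}{\mathbf S}
\newcommand{\be}{\mathbf e}
\newcommand{\bPhi}{\boldsymbol\Phi}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Edgeworth expansions of all orders for the Euler approximation of multidimensional diffusions}
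\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the law of the normalised error of the Euler scheme has an Edgeworth expansion of every order in weighted total variation, for equations with smooth coefficients in any dimension. Non-degeneracy is required only of the limit, and only near the set on which the expansion is claimed. For the error at finitely many times we obtain a necessary and sufficient condition for an expansion with Schwartz coefficients. This extends a theorem of Podolskij, Veliyev and Yoshida, who found the first correction term in dimension one. We also extend their joint expansion with a general Wiener functional to all dimensions, under weaker assumptions, and show that in this generality its remainder cannot be improved. Applications include complete expansions of the strong error and of the studentized error.
\end{abstract}

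\section{Introduction}

Let $W$ be an $r$-dimensional Brownian motion with filtration $(\mathcal F_t)$, and let $(X_t)_{t\in[0,1]}$ be the $\R^d$-valued solution of
\begin{equation}\label{sde}
dX_t=a(X_t)\,dt+\sum_{\alpha=1}^r b_\alpha(X_t)\,dW^\alpha_t,\qquad X_0=x_0 .
\end{equation}
With $\varphi_n(t)=\lfloor nt\rfloor/n$, its continuous Euler approximation is
\[
dX^n_t=a(X^n_{\varphi_n(t)})\,dt+\sum_{\alpha=1}^r b_\alpha(X^n_{\varphi_n(t)})\,dW^\alpha_t,\qquad X^n_0=x_0 .
\]
The following assumption is in force throughout.
\begin{description}
\item[(A)] $a,b_1,\dots,b_r$ are smooth, and each of their derivatives of order at least one is bounded.
\end{description}
We study the normalised error $V^n=\sqrt n\,(X^n-X)$. Kurtz and Protter \cite{KP} and Jacod and Protter \cite{JP} identified its stable limit as the solution of
\begin{equation}\label{limit}
dV_t=a'(X_t)V_t\,dt+\sum_\alpha b_\alpha'(X_t)V_t\,dW^\alpha_t-\frac1{\sqrt2}\sum_{\alpha,\beta}b_{\alpha\beta}(X_t)\,dB^{\alpha\beta}_t,\qquad V_0=0 .
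\end{equation}
Here primes denote derivatives, $b_{\alpha\beta}=b_\beta'b_\alpha$, and $B$ is an $r^2$-dimensional Brownian motion independent of $W$. Fix times $0=T_0<T_1<\dots<T_k\le1$ and put
\[
\bV^n=(V^n_{T_1},\dots,V^n_{T_k}),\qquad \bV=(V_{T_1},\dots,V_{T_k}).
\]
Given $W$, the vector $\bV$ is centred Gaussian. We write $C$ for its conditional covariance matrix.

Podolskij, Veliyev and Yoshida \cite{PVY} treated the case $d=r=1$. They expanded the joint law of $\bV^n$ and a reference variable $F$ with one correction term and remainder $o(n^{-1/2})$. They assume two forms of non-degeneracy. Their condition (C1) bounds from below the conditional variance accumulated on every interval $(s,T_j)$, however short. Their condition (C3) concerns $F$ jointly with the derivative of the flow of \eqref{sde} at $T_1,\dots,T_k$. The proof rests on the martingale expansion of Yoshida \cite{Y13}. That theory and its later developments for mixed normal limits \cite{NY,Y21} give one correction term, while the expansions of arbitrary order in \cite{TY} concern normal limits. We know of no earlier expansion of the law of $\bV^n$ of higher order or in higher dimension.

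Let $\mathcal E(\gamma)$ be the set of measurable $f$ with $|f(y)|\le(1+|y|)^\gamma$, and let $\LL_{\infty-}=\bigcap_{p<\infty}\LL^p$. Let $\theta=(\theta_1,\dots,\theta_k)$, where $\theta_j=nT_j-\lfloor nT_j\rfloor$. The simplest form of our result is the following.

\begin{theo}\label{intro}
The following are equivalent.
\begin{itemize}
\item[(i)] $(\det C)^{-1}\in\LL_{\infty-}$.
\item[(ii)] There are Schwartz functions $p_0,p_1,p_2,\dots$, where $p_0,p_1$ do not depend on $n$ and the others are polynomials in $\theta$, such that for all $m,\gamma\ge0$
\[
\sup_{f\in\mathcal E(\gamma)}\Big|\E f(\bV^n)-\sum_{l=0}^m n^{-l/2}\int_{\R^{kd}} f(z)p_l(z)\,dz\Big|=O(n^{-(m+1)/2}).
\]
\end{itemize}
Under (i) one can take $p_l(-z)=(-1)^lp_l(z)$.
\end{theo}

If the $T_j$ are grid points, then $\theta=0$ and no coefficient depends on $n$. The main result, Theorem \ref{main}, covers smooth functions of $\bV^n$ and of diffusion functionals, and it is local. For instance, it shows that the law of $|\bV^n|$ away from zero has a complete expansion in powers of $1/n$ under (A) alone. Theorem \ref{general} treats a general Wiener functional $F$. It gives the expansion of \cite{PVY} in every dimension, assuming only that $C$ and $F$ are non-degenerate. Two examples mark the limits of these results. No finite number of negative moments suffices in Theorem \ref{main}, and for general $F$ the remainder $o(n^{-1/2})$ is optimal.

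The proof treats the diffusion, the error and their Malliavin matrix as a single Markov chain whose transition is smooth in $n^{-1/2}$. We expand this chain on smooth functions by the method of Talay and Tubaro \cite{TT}, organised through a modified generator as in Debussche and Faou \cite{DF}. Since the Malliavin matrix is part of the chain, the same expansion carries non-degeneracy from the limit back to the scheme. Truncation of the Malliavin determinant was used for the Euler scheme by Bally and Talay \cite{BT}. The idea of assuming non-degeneracy only in the limit and comparing Malliavin matrices in law appears in Bally, Caramellino and Poly \cite{BCP}. The passage to total variation is an interpolation of the kind used in \cite{BCP,Ra}. Edgeworth expansions for Markov chains with an elliptic diffusion limit are due to Konakov and Mammen \cite{KM}; the pair $(X,V)$ is in general not elliptic. For general $F$ we combine Lindeberg's replacement method with Malliavin duality, whose use for weak errors goes back to \cite{CKL}.

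Section \ref{s2} collects notation and tools. Section \ref{s3} expands one step of the error process. Section \ref{s4} states the Edgeworth expansions and discusses their assumptions, and Section \ref{s5} gives applications. The longer proofs are in Section \ref{s6}.

\section{Background}\label{s2}

\subsection{Definitions and notation}

We put $h=1/n$, $\ep=n^{-1/2}$, $t_i=ih$, $J_i=[t_i,t_{i+1}]$, $b_0=a$ and $W^0_t=t$. Unless stated otherwise, $\alpha,\beta,\beta'$ run over $1,\dots,r$. Transposition is denoted by $\star$, and $\mu$ is a multi-index. The space $C_p^\infty$ (resp.\ $C^\infty_b$) consists of the smooth functions each of whose derivatives grows at most polynomially (resp.\ is bounded). We set
\[
|g|_{N,\gamma}=\max_{|\mu|\le N}\sup_y\,(1+|y|)^{-\gamma}|\partial^\mu g(y)| .
\]
Constants in $\lesssim$ and $O(\cdot)$ do not depend on $n$, on time variables or on the test function. For random variables, $O(\cdot)$ is meant in every $\LL^p$. We fix a smooth $\psi$ with $1_{[-1,1]}\le\psi\le1_{[-2,2]}$.

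Malliavin calculus is used on the Wiener space of $(W,B)$; see \cite{N}. We write $D$ for the derivative, $D^*$ for its adjoint and $\DD_{\ell,p}$ for the Sobolev spaces. We put $\DD_{\ell,\infty}=\bigcap_p\DD_{\ell,p}$ and $\DD_\infty=\bigcap_\ell\DD_{\ell,\infty}$. The Malliavin matrix of $Y$ is $\sigma_Y=\sigma^W_Y+\sigma^B_Y$, split according to the two Brownian motions, and $\Delta_Y=\det\sigma_Y$. The symbol $D_t=(D^1_t,\dots,D^r_t)$ refers to $W$ only. A family of random variables $G\in\DD_{\ell,\infty}$ is \emph{$\ell$-bounded} if the variables $D_{s_1}\cdots D_{s_l}G$, $0\le l\le\ell$, are bounded in every $\LL^p$, uniformly in $s_1,\dots,s_l$ and over the family.

We use two facts on nonnegative definite matrices. If $\Gamma$ has lower right block $\Gamma_{22}$, the Schur complement formula gives
\begin{equation}\label{schur}
\det\big(\Gamma+\diag(M,0)\big)\ge\det M\,\det\Gamma_{22}.
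\end{equation}
If $M$ is random with entries in $\LL_{\infty-}$, then by \cite[Lemma 2.3.1]{N}
\begin{equation}\label{net}
\sup_{|u|=1}\PP[u^\star Mu\le\delta]=O(\delta^p)\ \text{ for all }p\quad\Longrightarrow\quad(\det M)^{-1}\in\LL_{\infty-}.
\end{equation}

\subsection{Graded systems and diffusion functionals}

A stochastic differential equation with $C_p^\infty$ coefficients is \emph{graded} if its state splits into blocks $y^1,y^2,\dots$ such that the coefficients of block $l$ depend only on $y^1,\dots,y^l$ and have bounded first derivatives in $y^l$. The flow $\xi_{s,t}(y)$ of such a system has the following standard properties (cf.\ \cite[Section 5]{BGJ}).
\begin{description}
\item[(G)] The flow is smooth in $y$. Each $\partial^\mu_y\xi_{s,t}(y)$ lies in $\DD_\infty$, and its $\LL^p$-norm and those of its Malliavin kernels grow at most polynomially in $y$, uniformly in all time variables. The kernels of $\xi_{0,t}(y)$ at $s_1,\dots,s_l$ are uniformly $\LL^p$-continuous on $\{s_1<\dots<s_l<t\}$.
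\end{description}
Indeed, differentiating a graded system produces a graded system, and moments are estimated block by block with the Burkholder--Davis--Gundy (BDG) and Gronwall inequalities.

From now on $\overline X$ solves an arbitrary graded system driven by $W$, with coefficients $\bar b_0,\dots,\bar b_r$, a deterministic initial value, and first block $X$. Only $X$ is discretised. A \emph{diffusion functional} is a $C_p^\infty$ function of $(\overline X_{T_1},\dots,\overline X_{T_k})$ for some such $\overline X$. The components of $\overline X$ may include $t$, $W$, the Jacobian $\Sigma_t=\partial X_t/\partial x_0$, its inverse, and integrals of $C_p^\infty$ functions of these. Variation of constants in \eqref{limit} gives
\begin{equation}\label{Z}
Z_t:=\Sigma_t^{-1}V_t=\frac1{\sqrt2}\sum_{\alpha,\beta}\int_0^tK^{\alpha\beta}_s\,dB^{\alpha\beta}_s,\qquad K^{\alpha\beta}_s=-\Sigma_s^{-1}b_{\alpha\beta}(X_s).
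\end{equation}
Hence $C$ is a diffusion functional, and $\sigma^B_{\bV}=C$.

It is known \cite{BT} that
\begin{equation}\label{sob}
\{X^n_t,\,V^n_t:\ n\ge1,\ t\in[0,1]\}\quad\text{is bounded in every }\DD_{\ell,p}.
\end{equation}
The bound for $V^n$ follows from that for $X^n$. Indeed,
\[
dV^n_t=\sum_{\alpha=0}^r\Big(\mathsf B^\alpha_tV^n_{\varphi_n(t)}+\sqrt n\,\big(b_\alpha(X_{\varphi_n(t)})-b_\alpha(X_t)\big)\Big)dW^\alpha_t,
\]
where $\mathsf B^\alpha_t$ is the mean of $b_\alpha'$ on the segment from $X_{\varphi_n(t)}$ to $X^n_{\varphi_n(t)}$. This matrix is uniformly bounded, and both it and the forcing term are bounded in $\DD_\infty$. One concludes by Gronwall's lemma and induction on $\ell$.

\subsection{Integration by parts with truncation}

\begin{lem}\label{ibp}
Let $\chi\in C_b^\infty$ and $\delta_n\in[0,1]$. Let $(Y_n)$ be bounded in $\DD_{\ell+1,\infty}$ and $(H_n)$ in $\DD_{\ell,\infty}$. Suppose that for every $p$
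\begin{equation}\label{ball}
\PP[Y_n\in\supp\chi,\ \Delta_{Y_n}\le\delta]\lesssim(\delta+\delta_n)^p,\qquad0<\delta\le1 .
\end{equation}
Put $\psi_n=1-\psi(\Delta_{Y_n}/\delta_n)$, or $\psi_n=1$ if $\delta_n=0$. Then
$\big|\E[e^{\ii u\cdot Y_n}\chi(Y_n)\psi_nH_n]\big|\lesssim(1+|u|)^{-\ell}$.
\end{lem}

\begin{proof}
Let $\delta_n>0$. Integrate by parts $\ell$ times as in \cite[Proposition 2.1.4]{N}; the factor $\psi_n$ makes this legitimate (see also \cite[Section 2]{BCP}). The weights vanish outside $E_n=\{Y_n\in\supp\chi,\ \Delta_{Y_n}\ge\delta_n\}$. Wherever a derivative of $\psi$ contributes, $\delta_n^{-1}\le2\Delta_{Y_n}^{-1}$. So for some $N$ each weight is at most $1_{E_n}(1+\Delta_{Y_n}^{-1})^N$ times a polynomial in the norms of the derivatives of $H_n$, $Y_n$ and $D^*DY_n$ up to orders $\ell$, $\ell+1$ and $\ell-1$. The polynomial is bounded in $\LL^2$ by Meyer's inequalities. So is the first factor, because \eqref{ball} gives $\PP[E_n,\ \Delta_{Y_n}\le\delta]\lesssim\delta^p$. If $\delta_n=0$, truncate at a positive level and let it tend to zero.
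\end{proof}

\section{Stochastic expansion of the error process}\label{s3}

Put $S^n_t=(\overline X_t,V^n_t)$ and $S_t=(\overline X_t,V_t)$. We write a state as $y=(\bar x,v)$, with $x$ the first block of $\bar x$. The process $S$ solves a graded system with drift $e_0$ and diffusion vector fields $e_\kappa$, where $\kappa$ runs over the indices $\alpha$ of $W$ and $\alpha\beta$ of $B$:
\[
e_\alpha(y)=\big(\bar b_\alpha(\bar x),\,b_\alpha'(x)v\big)\quad(0\le\alpha\le r),\qquad e_{\alpha\beta}(y)=\big(0,\,-2^{-1/2}b_{\alpha\beta}(x)\big).
\]
Let $L_0$ be the generator of $X$ and $L_\alpha=b_\alpha\cdot\nabla$. Let $w$ be an $r$-dimensional Brownian motion, and $w^0_s=s$. For a word $\iota=\alpha_1\cdots\alpha_l$ with letters in $\{0,\dots,r\}$, let $|\iota|$ be $l$ plus the number of zeros, and put
\[
b_\iota=L_{\alpha_1}\cdots L_{\alpha_{l-1}}b_{\alpha_l},\qquad I_\iota(s)=\int_{0<s_1<\dots<s_l<s}dw^{\alpha_1}_{s_1}\cdots dw^{\alpha_l}_{s_l},\qquad I_\iota=I_\iota(1).
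\]
The variables $\eta_\alpha=I_\alpha$ and $\eta_{\alpha\beta}=\sqrt2\,I_{\alpha\beta}$ are orthonormal. They lie in the Wiener chaoses of orders $\nu_\alpha=1$ and $\nu_{\alpha\beta}=2$.

Regard $\ep\in[-1,1]$ for the moment as a free parameter. Let $\bar\xi_s$, with first block $\xi_s$, solve
$d\bar\xi=\ep^2\bar b_0(\bar\xi)\,ds+\ep\sum_\alpha\bar b_\alpha(\bar\xi)\,dw^\alpha$, $\bar\xi_0=\bar x$. For $s\in[0,1]$ define $\Phi_s(\ep,y)=(\bar\xi_s,\upsilon_s)$ by
\begin{equation}\label{ups}
\upsilon_s=v+\frac1\ep\Big[x+\ep^2a(x+\ep v)s+\ep\sum_\alpha b_\alpha(x+\ep v)w^\alpha_s-\xi_s\Big].
\end{equation}
For $\ep=n^{-1/2}$ and $w=w_i:=\sqrt n\,(W_{t_i+h\,\cdot}-W_{t_i})$ we have $S^n_{t_i+hs}=\Phi_s(\ep,S^n_{t_i})$.

\begin{lem}\label{step}
The map $\Phi_s$ is smooth in $(\ep,y)$, including at $\ep=0$. The $\DD_{\ell,p}$-norm of each derivative grows at most polynomially in $y$, uniformly in $s$ and $\ep$. The Taylor coefficients of $\Phi_s-y$ at $\ep=0$ are linear combinations of the $I_\iota(s)$ with coefficients in $C_p^\infty$. The coefficient of order zero vanishes, that of order one is centred, and
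\begin{equation}\label{two}
\Phi_1(\ep,y)=y+\ep\sum_\kappa e_\kappa(y)\eta_\kappa+\ep^2\Phi^{(2)}(y)+O(\ep^3),\qquad\E\,\Phi^{(2)}(y)=e_0(y).
\end{equation}
The substitution $(\ep,v,w)\mapsto(-\ep,-v,-w)$ turns $(\bar\xi_s,\upsilon_s)$ into $(\bar\xi_s,-\upsilon_s)$.
\end{lem}

\begin{proof}
Apply (G) with $\ep$ as an additional constant block. This gives the bounds for $\bar\xi$ and for the bracket $R(\ep)$ in \eqref{ups}. Since $R(0)=0$, we have $\upsilon_s=v+\int_0^1R'(u\ep)\,du$, which gives the bounds for $\upsilon$. By the It\^o--Taylor formula \cite[Chapter 5]{KlP}, $\xi_s$ has the Taylor series $x+\sum_\iota\ep^{|\iota|}b_\iota(x)I_\iota(s)$, and similarly for $\bar\xi_s$. Hence $\upsilon_s$ has the same Taylor series as
\begin{equation}\label{series}
v+\ep\big(a(x+\ep v)-a(x)\big)s+\sum_\alpha\big(b_\alpha(x+\ep v)-b_\alpha(x)\big)w^\alpha_s-{\sum_\iota}'\ep^{|\iota|-1}b_\iota(x)I_\iota(s),
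\end{equation}
where $\sum'$ runs over words of length at least two. The claims on the coefficients follow. The symmetry is immediate from \eqref{ups}.
\end{proof}

The error created in one step is $\zeta_i=V^n_{t_{i+1}}-\Sigma_{t_{i+1}}\Sigma_{t_i}^{-1}V^n_{t_i}$. In the next lemma coefficients are evaluated at $X_{t_i}$, $v=V^n_{t_i}$, $w=w_i$, and $\E_i=\E[\,\cdot\,|\mathcal F_{t_i}]$.

\begin{lem}\label{local}
We have $\zeta_i=\ep\zeta^{(1)}+\ep^2\zeta^{(2)}+\ep^3\zeta^{(3)}+O(\ep^4)$ in every $\DD_{\ell,p}$, where
\begin{align*}
\zeta^{(1)}&=-\sum_{\alpha,\beta} b_{\alpha\beta}I_{\alpha\beta},\qquad\qquad\E_i\zeta^{(3)}=\tfrac12\big(a''[v,v]-b_{00}\big),\\
\zeta^{(2)}&=\sum_\alpha\big(\tfrac12b_\alpha''[v,v]I_\alpha-b_{0\alpha}I_{0\alpha}-b_{\alpha0}I_{\alpha0}\big)-\sum_{\alpha,\beta} b_{\alpha\beta}'v\,I_{\alpha\beta}-\sum_{\alpha,\beta,\beta'} b_{\alpha\beta\beta'}I_{\alpha\beta\beta'} .
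\end{align*}
Moreover, with $\Theta=\frac12\sum_{\alpha,\beta} b_{\alpha\beta}\otimes b_{\alpha\beta}$ and $u\in\R^d$,
\begin{gather*}
\E_i[\zeta^{(1)}\otimes\zeta^{(1)}]=\Theta,\qquad\E_i[\zeta^{(1)}\otimes\zeta^{(2)}]=\tfrac12\sum_{\alpha,\beta} b_{\alpha\beta}\otimes b_{\alpha\beta}'v,\\
\E_i[(u\cdot\zeta^{(1)})^3]=-\sum_{\alpha,\beta,\beta'}(u\cdot b_{\alpha\beta})(u\cdot b_{\beta\beta'})(u\cdot b_{\alpha\beta'}).
\end{gather*}
\end{lem}

\begin{proof}
We have $\zeta_i=\upsilon_1-(\nabla_x\xi_1)v$. Subtract the series $v+\sum_\iota\ep^{|\iota|}b_\iota'v\,I_\iota$ from \eqref{series} and use \eqref{sob}. The means and second moments follow from orthogonality of the chaoses. For the third moment let $M_s=\sum c_{\alpha\beta}I_{\alpha\beta}(s)$ with $c_{\alpha\beta}=u\cdot b_{\alpha\beta}$. Then $d\langle M\rangle_s=w_s^\star cc^\star w_s\,ds$, and It\^o's formula gives
$\E_i M_1^3=3\int_0^1\E_i[M_s\,w_s^\star cc^\star w_s]\,ds=\sum_{\alpha,\beta}c_{\alpha\beta}(cc^\star)_{\alpha\beta}$.
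\end{proof}

\section{Edgeworth expansions}\label{s4}

\subsection{Smooth test functions}\label{s41}

To keep track of the $k$ times we use stopped copies and their Malliavin matrices:
\[
\bS^n_t=(S^n_{t\wedge T_j})_{j\le k},\quad\Gamma^n_t=\sigma_{\bS^n_t},\qquad\quad\bS_t=(S_{t\wedge T_j})_{j\le k},\quad\Gamma_t=\sigma^W_{\bS_t}+2\sigma^B_{\bS_t}.
\]
We omit $t$ when $t=1$. For $\mathbf s\in[0,1]^k$ and $\mathbf y=(y_1,\dots,y_k)$ let $\bPhi=(\Phi_{s_j}(\ep,y_j))_{j\le k}$, with the same $w$ in all components, and
\begin{equation}\label{hat}
\widehat\Phi_{\mathbf s}(\ep,\mathbf y,\Gamma)=\big(\bPhi,\ \nabla_{\mathbf y}\bPhi\;\Gamma\;(\nabla_{\mathbf y}\bPhi)^\star+\sigma_{\bPhi}\big).
\end{equation}
Define $Q^{j,s}g=\E\,g(\widehat\Phi_{\mathbf s}(\ep,\cdot))$ for $\mathbf s=(0,\dots,0,s,1,\dots,1)$, with $s$ in position $j$. Let $\cQ^{j,s}$ be its formal Taylor series in $\ep$. By Lemma \ref{step}, the coefficients of this series are differential operators with $C_p^\infty$ coefficients, and $\cQ^{j,s}=\mathrm{id}+O(\ep^2)$. We can therefore define differential operators $\cL^j_l$ by
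\[
\cL^j=\sum_{l\ge0}\ep^l\cL^j_l:=\ep^{-2}\log\cQ^{j,1}.
\]
We show in Section \ref{s61} that $\cL^j_0$ is the generator of $(\bS_t,\Gamma_t)$ on $[T_{j-1},T_j]$. Let $P^j_{0,t}$ be its semigroup, and put
\[
P^j_{l,t}=\sum_{l'=1}^l\int_0^tP^j_{0,t-s}\,\cL^j_{l'}\,P^j_{l-l',s}\,ds\quad(l\ge1),\qquad\cP^j_t=\sum_{l\ge0}\ep^lP^j_{l,t}.
\]
Set $\tau_j=T_j-T_{j-1}$ and $\bar\theta_j=1-\theta_{j-1}+\theta_j$, with $\theta_0=1$. The coefficients $\Lambda_l$ of our expansion are defined by the formal identity
\begin{equation}\label{Lambda}
\sum_{l\ge0}\ep^l\Lambda_l(g)=\big(\mathcal T^1\cdots\mathcal T^kg\big)(\bS_0,0),\qquad\mathcal T^j=e^{-\bar\theta_j\ep^2\cL^j}\,\cP^j_{\tau_j}\,\cQ^{j,\theta_j}.
\end{equation}

\begin{theo}\label{smooth}
Let $g\in C_p^\infty$.
\begin{itemize}
\item[(i)] For every $m$ there is $N$, independent of $g$, such that for every $\gamma$
\[
\Big|\E g(\bS^n,\Gamma^n)-\sum_{l=0}^mn^{-l/2}\Lambda_l(g)\Big|\lesssim n^{-(m+1)/2}|g|_{N,\gamma}.
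\]
\item[(ii)] $\Lambda_0(g)=\E g(\bS,\Gamma)$. Each $\Lambda_l(g)$ is a finite sum $\sum_\mu\E[\partial^\mu g(\bS,\Gamma)H_{l,\mu}]$, with weights that do not depend on $g$ and are bounded in $\DD_\infty$ uniformly in $\theta\in[0,1]^k$.
\item[(iii)] Suppose that $g$ does not depend on $\Gamma$. Then $\Lambda_l(g)$ is a polynomial in $\theta$, of degree bounded in terms of $l$, and it is constant for $l\le1$. If $\mathcal R$ changes the sign of all the variables $v_j$, then $\Lambda_l(\mathcal Rg)=(-1)^l\Lambda_l(g)$.
\end{itemize}
\end{theo}

\subsection{The main result}

Let $\Psi\in C_p^\infty$ take values in $\R^{d'}$, and put $Y_n=\Psi(\bS^n)$ and $Y=\Psi(\bS)$. Let $\cK\subseteq\R^{d'}$ be closed; it may be the whole space. Our only further assumption is that the limit is non-degenerate near $\cK$.
\begin{description}
\item[(N)] There is $\rho>0$ such that $\E\big[\Delta_Y^{-p};\ \dist(Y,\cK)<\rho\big]<\infty$ for all $p$.
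\end{description}

\begin{theo}\label{main}
Assume (N). Then there are Schwartz functions $p_l$, polynomial in $\theta$ and independent of $\theta$ for $l\le1$, such that for all $m,\gamma\ge0$
\begin{equation}\label{tv}
\sup_{f\in\mathcal E(\gamma)}\Big|\E\big[f(Y_n);\,Y_n\in\cK\big]-\sum_{l=0}^mn^{-l/2}\int_{\cK}f(y)p_l(y)\,dy\Big|=O(n^{-(m+1)/2}).
\end{equation}
They are given by $\int fp_l=\Lambda_l\big((\chi f)\circ\Psi\big)$ for Schwartz functions $f$. Here $\chi\in C_b^\infty$ is any function with $1_{\cK}\le\chi\le1_{\{\dist(\cdot,\cK)\le\rho/2\}}$.

More precisely, on $\cK$ the law of $Y_n$ equals $q_n(y)\,dy+\pi_n(dy)$, where $\pi_n\ge0$ satisfies $\int(1+|y|)^p\,\pi_n(dy)=O(n^{-p})$ for all $p$, and
\begin{equation}\label{dens}
\sup_y\,(1+|y|)^\gamma\Big|\partial^\mu\Big(q_n-\sum_{l=0}^mn^{-l/2}p_l\Big)(y)\Big|=O(n^{-(m+1)/2})\qquad\text{for all }m,\gamma,\mu.
\end{equation}
\end{theo}

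\begin{cor}\label{joint}
Let $F$ be a diffusion functional, possibly empty. If $(\det C)^{-1}$ and $\Delta_F^{-1}$ lie in $\LL_{\infty-}$, then Theorem \ref{main} holds on the whole space for $Y_n=(\bV^n,F)$, and $p_l(-z,x)=(-1)^lp_l(z,x)$.
\end{cor}

\begin{proof}
Since $\sigma^B_Y=\diag(C,0)$, \eqref{schur} gives $\Delta_Y\ge\Delta_F\det C$. The symmetry is Theorem \ref{smooth}(iii).
\end{proof}

\subsection{General reference variables}

Now let $F\in\R^q$ and $A\in\R^{kd\times kd}$ be functionals of $W$ with no Markov structure. In this subsection $Y_n=(A\bV^n,F)$, $Y=(A\bV,F)$ and $d'=kd+q$. The case of main interest is $A=\mathrm{id}$.
\begin{description}
\item[(F)] $G=(A,F)$ is $(d'+8)$-bounded. For almost every $t$, as $s\uparrow t$, $D_sG$ converges to $D_tG$ and $D_sD_tG$ has a limit, both in probability.
\end{description}
For $f\in C_p^\infty$ and $y\in\R^d$ put
\[
\Xi_t(y)=f\Big(A\,\big(V_{T_j}+1_{\{t\le T_j\}}\Sigma_{T_j}\Sigma_t^{-1}y\big)_{j\le k},\ F\Big).
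\]
This is the value of $f(Y)$ when $V$ is displaced by $y$ at time $t$. Let $\Xi^{(l)}_t$ be its $l$th derivative at $y=0$, an $l$-linear form. By (F) and (G), the limits
\[
\mathsf D^\alpha_t=\lim_{t'\downarrow t}D^\alpha_t\Xi^{(1)}_{t'},\qquad\mathsf D^{\alpha\beta}_t=\lim_{s\uparrow t,\ t'\downarrow t}D^\alpha_sD^\beta_t\Xi^{(1)}_{t'}
\]
exist in every $\LL^p$ for almost every $t$. With coefficients evaluated at $X_t$, define
\begin{align}\label{lambda}
\lambda(f)=\frac12\int_0^1\E\Big[\,&\Xi^{(1)}_t\big[a''[V_t,V_t]-b_{00}\big]+\sum_\alpha\mathsf D^\alpha_t\big[b_\alpha''[V_t,V_t]-b_{0\alpha}-b_{\alpha0}\big]-\sum_{\alpha,\beta}\mathsf D^{\alpha\beta}_t[b_{\alpha\beta}]\nonumber\\
&+\sum_{\alpha,\beta}\Xi^{(2)}_t[b_{\alpha\beta},b'_{\alpha\beta}V_t]-\frac13\sum_{\alpha,\beta,\beta'}\Xi^{(3)}_t[b_{\alpha\beta},b_{\beta\beta'},b_{\alpha\beta'}]\Big]dt .
\end{align}

\begin{theo}\label{general}
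Assume (F), and that $(\det ACA^\star)^{-1}$ and $\Delta_F^{-1}$ lie in $\LL_{\infty-}$. Then $Y$ has a density $p_0$, the distribution $\lambda$ is a function $p_1$, and for every $\gamma$
\[
\sup_{f\in\mathcal E(\gamma)}\Big|\E f(A\bV^n,F)-\int f\,(p_0+n^{-1/2}p_1)\,dy\Big|=o(n^{-1/2}).
\]
\end{theo}

For $d=r=1$, conditions (C1)--(C3) of \cite{PVY} imply these hypotheses. Their Corollary 4.4 corresponds to $A=\mathrm{id}$. Their Theorem 4.3 corresponds to $A=\diag(\Sigma_{T_j}^{-1})$, with $\Sigma_{T_1},\dots,\Sigma_{T_k}$ appended to $F$. We derive \eqref{lambda} independently of their formulas. In the arXiv version of \cite{PVY}, whose numbering we use, the term $\frac12b''V^2$ is integrated against $dW$ in Theorem 3.3 but against $ds$ in Proposition 4.2. Formula \eqref{lambda} agrees with the former, which is why $b_\alpha''$ is paired with a Malliavin derivative.

\begin{exa}[The remainder in Theorem \ref{general} is optimal]
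Let $dX=X\,dW$, $x_0=1$, $k=1$, $T_1=1$, $A=1$ and $F=\int_0^1g\,dW$, with $g$ continuous and not constant. The hypotheses of Theorem \ref{general} hold, and so do those of \cite{PVY}. Put $g_i=\int_{J_i}g\,dt$, and let $\Pi_n$ average over the intervals $J_i$. Since $X^n_1=\prod_i(1+W_{t_{i+1}}-W_{t_i})$,
\[
\E[X_1^nF^2]=\|g\|_2^2+2\sum_{i<i'}g_ig_{i'},\qquad\E[X_1F^2]=\|g\|_2^2+\Big(\sum_ig_i\Big)^2 .
\]
Thus $\E[V^n_1F^2]=-n^{-1/2}\|\Pi_ng\|_2^2$, and the remainder for $f(z,x)=zx^2$ is exactly $n^{-1/2}\|g-\Pi_ng\|_2^2$. The operator $\mathrm{id}-\Pi_n$ from $C[0,1]$ to $L^2$ has norm at least $2^{-1/2}$, as $\sin2\pi nt$ shows. By the uniform boundedness principle, for every sequence $\delta_n\downarrow0$ there is a $g$ for which the remainder is not $O(\delta_nn^{-1/2})$. So higher order terms require more structure of $F$ than (F).
\end{exa}

\subsection{On the non-degeneracy conditions}

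The next statement and Corollary \ref{joint} together prove Theorem \ref{intro}.

\begin{prop}
If $\bV$ has a Schwartz density, then $(\det C)^{-1}\in\LL_{\infty-}$.
\end{prop}

\begin{proof}
For $|u|=1$ we have $\PP[u^\star Cu\le\delta]\le e^{1/2}\,\E e^{-u^\star Cu/(2\delta)}=e^{1/2}\,\E e^{\ii u\cdot\bV/\sqrt\delta}$. This is $O(\delta^p)$ for every $p$, uniformly in $u$. Apply \eqref{net}.
\end{proof}

\begin{exa}[Finitely many negative moments do not suffice in (N)]
Let $k=1$, $T_1=1$, $r=L+1$, $x_0=0$ and
\[
dX^1=dW^1,\quad dX^2=X^1dW^1,\quad dX^3=dt,\quad dX^4=X^3dt .
\]
Take $G=\sum_{\alpha\ge2}(W^\alpha_1)^2$ and $Y_n=GV^{n,2}_1+V^{n,4}_1$. Then $\Delta_Y\ge G^2/2$, so $\Delta_Y^{-1}\in\LL^p$ for $p<L/4$. Here $V^{n,4}_1=-\ep/2$, and $V^{n,2}_1=-\frac\ep2\sum_i(w^1_i(1)^2-1)$ is independent of $G$. By the classical Edgeworth expansion, the characteristic function of $V^{n,2}_1$ is
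$e^{-t^2/4}\sum_{l\le m}\ep^lR_l(t)+O(\ep^{m+1}(1+|t|)^N)$, with polynomials $R_l$ and $R_0=1$. The coefficient of $\ep^m$ in $\E e^{\ii uY_n}$ is therefore
\[
\sum_{l=0}^m\frac{(-\ii u/2)^{m-l}}{(m-l)!}\,\E\big[R_l(uG)e^{-u^2G^2/4}\big].
\]
Since $G$ is $\chi^2_L$-distributed, $u^{L/2}$ times each expectation converges as $u\to\infty$, and the limit is positive for $l=0$. For $m>L/2$ the coefficient is unbounded in $u$. It is then not the Fourier transform of a finite measure, so there is no expansion of order $m$ in total variation.
\end{exa}

The condition on $C$ can be checked with Lie brackets. Put $\tilde b_0=a-\frac12\sum_\alpha b_{\alpha\alpha}$ and $\tilde b_\alpha=b_\alpha$, and define
\[
\mathcal V_0=\{b_{\alpha\beta}\}_{\alpha,\beta},\qquad\mathcal V_{l+1}=\mathcal V_l\cup\{[\tilde b_\alpha,U]:U\in\mathcal V_l,\ 0\le\alpha\le r\},\qquad\omega_l(x)=\min_{|u|=1}\sum_{U\in\mathcal V_l}(u\cdot U(x))^2 .
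\]

\begin{prop}
We have $(\det C)^{-1}\in\LL_{\infty-}$ if, for some $l$, either (a) $k=1$ and $\omega_l(x_0)>0$, or (b) $\omega_l>0$ everywhere and $1/\omega_l$ grows at most polynomially.
\end{prop}

\begin{proof}
We follow the usual proof of H\"ormander's theorem. By \eqref{Z}, $\det C=\prod_j(\det\Sigma_{T_j})^2\det C_j$, where $C_j$ is the conditional covariance of $Z_{T_j}-Z_{T_{j-1}}$. Fix $j$ and a unit vector $u$. For a vector field $U$ put $y^U_s=u\cdot\Sigma_s^{-1}U(X_s)$ and $E(U)=\int_{T_{j-1}}^{T_j}(y^U_s)^2ds$, so that $2u^\star C_ju=\sum_{\alpha,\beta} E(b_{\alpha\beta})$. It\^o's formula gives
\[
dy^U=y^{\widehat U}ds+\sum_\alpha y^{[b_\alpha,U]}dW^\alpha,\qquad\widehat U=[\tilde b_0,U]+\tfrac12\sum_\alpha[b_\alpha,[b_\alpha,U]] .
\]
For $U\in C^\infty_p$, Norris' lemma \cite[Lemma 2.3.2]{N}, applied conditionally on $\mathcal F_{T_{j-1}}$, states that
\[
\PP\Big[E(U)<\delta^9,\ E(\widehat U)+\sum_\alpha E([b_\alpha,U])\ge\delta\Big]=O(\delta^p)
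\]
for all $p$, uniformly in $u$. We iterate this $2l$ times. Outside an event of probability $O(\delta^p)$, the inequality $2u^\star C_ju<\delta^{9^{2l}}$ then implies $\sum_{U\in\mathcal V_l}E(U)\lesssim\delta$. This sum is at least $\inf_s|\Sigma_s|^{-2}\int_{T_{j-1}}^{T_j}\omega_l(X_s)\,ds$, whose inverse lies in $\LL_{\infty-}$. In case (b) that is clear. In case (a) it holds because the exit time of $X$ from a ball around $x_0$ has all negative moments. Now apply \eqref{net} to $C_j$.
\end{proof}

For $d=r=k=1$, case (a) holds as soon as $b(x_0)\ne0$ and some derivative of $b$ of positive order is non-zero at $x_0$. No global lower bound on $|b|$ or $|b'|$ is needed, in contrast to condition (C1$^\sharp$) of \cite{PVY}.

\section{Applications}\label{s5}

\subsection{Strong error expansions}

The symmetry in Theorem \ref{smooth}(iii) removes all odd powers of $n^{-1/2}$ from the law of $|\bV^n|$. In the next proposition the coefficients are again polynomials in $\theta$.

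\begin{prop}
(i) If $(\det C)^{-1}\in\LL_{\infty-}$, then for all $p>0$ and $m\ge0$
\[
\E\big|(X^n_{T_j}-X_{T_j})_{j\le k}\big|^p=n^{-p/2}\Big(\sum_{l=0}^mn^{-l}\int|z|^pp_{2l}(z)\,dz+O(n^{-m-1})\Big).
\]
(ii) Assume only (A), and let $z_0>0$. There are Schwartz functions $\tilde p_l$ such that for all $m$, uniformly over Borel sets $E\subseteq[z_0,\infty)$,
\[
\PP\big[|\bV^n|^2\in E\big]=\sum_{l=0}^mn^{-l}\int_E\tilde p_l(y)\,dy+O(n^{-m-1}).
\]
(iii) Assume only (A), and let $d=k=1$ and $z_0>0$. Then Theorem \ref{main} holds for $Y_n=V^n_{T_1}$ on $\cK=\{|z|\ge z_0\}$.
\end{prop}

\begin{proof}
Part (i) is Theorem \ref{intro} at order $2m+1$. For (ii) take $Y=|\bV|^2$, so that $\Delta_Y\ge\sigma_Y^B=4\bV^\star C\bV$. The pair $(C,\bV)$ has the law of $(C,C^{1/2}\mathcal N)$, with $\mathcal N$ standard Gaussian and independent of $C$. In this representation
\[
|\bV|^4=(\mathcal N^\star C\mathcal N)^2\le|\mathcal N|^2\,|C\mathcal N|^2=|\mathcal N|^2\,\bV^\star C\bV .
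\]
Hence (N) holds for $\cK=[z_0,\infty)$ and $\rho=z_0/2$. The odd coefficients vanish by Theorem \ref{smooth}(iii). For (iii) use in the same way $\Delta_Y\ge C=\bV^2/\mathcal N^2$.
\end{proof}

\subsection{Studentized statistics}

The next result needs no assumption on the Malliavin matrix of $C$.

\begin{cor}
If $(\det C)^{-1}\in\LL_{\infty-}$, then \eqref{tv} and \eqref{dens} hold on $\R^{kd}$ for $Y_n=C^{-1/2}\bV^n$, with $p_0$ the standard normal density.
\end{cor}

\begin{proof}
Choose $\overline X$ so that $C=\mathsf C(\overline X_{T_1},\dots,\overline X_{T_k})$ for a polynomial $\mathsf C$ with values in the symmetric matrices. Then $Y_n=\Psi(\bS^n)$, where $\Psi$ is smooth on the open set $\mathcal O$ on which $\mathsf C$ is positive definite. Each derivative of $\Psi$ is bounded there by a power of $1+|y|+1/\det\mathsf C$.

For functions $g$ of this kind, define $|g|^*_{N,\gamma}$ on $\mathcal O$ with this weight in place of $1+|y|$, and define $\Lambda_l(g)$ by Theorem \ref{smooth}(ii). The function $g_\delta=1_{\mathcal O}\,g\,(1-\psi(\det\mathsf C/\delta))$ lies in $C_p^\infty$, and $|g_\delta|_{N,\gamma'}\lesssim\delta^{-N-\gamma}|g|^*_{N,\gamma}$ for some $\gamma'$. Replacing $g$ by $g_\delta$ changes $\E g(\bS^n,\Gamma^n)$ and $\Lambda_l(g)$, $l\le m+1$, by $O(\delta^p|g|^*_{N,\gamma})$ for every $p$, provided $N$ is large. Apply Theorem \ref{smooth}(i) to $g_\delta$ at order $m+1$, with $\delta=\ep^{1/(N+\gamma)}$. This shows that Theorem \ref{smooth}(i) holds for $g$ with the norms $|g|^*_{N,\gamma}$.

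Apart from that estimate, the proof of Theorem \ref{main} uses only that $Y_n$ and the variables $\partial^\mu\Psi(\bS)$ are bounded in $\DD_\infty$, which is true here. Condition (N) holds because $\sigma^B_Y=\mathrm{id}$.
\end{proof}

\section{Proofs}\label{s6}

We may assume that $n$ is so large that $n\tau_j\ge2$ for all $j$.

\subsection{Proof of Theorem \ref{smooth}}\label{s61}

\paragraph{The chain.} On $[0,t_i]$ the Malliavin derivative of $\bS^n_{t_{i+1}}$ equals $\nabla_{\mathbf y}\bPhi\,D\bS^n_{t_i}$. On $J_i$ it is the derivative of $\bPhi$ with the state frozen. The rescaling from $W$ to $w_i$ preserves Malliavin matrices. Hence $(\bS^n_{t_i},\Gamma^n_{t_i})_i$ is a Markov chain whose $i$th step is \eqref{hat} with $s_j=(nT_j-i)^+\wedge1$. Therefore
\begin{equation}\label{product}
\E g(\bS^n,\Gamma^n)=\big((Q^{1,1})^{n_1}Q^{1,\theta_1}\cdots(Q^{k,1})^{n_k}Q^{k,\theta_k}g\big)(\bS_0,0),\qquad n_j=n\tau_j-\bar\theta_j .
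\end{equation}
By \eqref{sob}, every moment of the chain is bounded uniformly in $n$ and $i$.

\paragraph{The generator.} Fix $j$. Let $\be_0,\be_\kappa$ be the vector fields that act as $e_0,e_\kappa$ on $y_j,\dots,y_k$ and vanish on the other copies. They drive $\bS_t$ on $[T_{j-1},T_j]$. Note that $\E\langle D\eta_\kappa,D\eta_{\kappa'}\rangle=\nu_\kappa1_{\{\kappa=\kappa'\}}$. By \eqref{two}, in the step that defines $Q^{j,1}$ the coefficient of $\ep$ is $\sum_\kappa\hat e_\kappa\eta_\kappa$, and the coefficient of $\ep^2$ has mean $\hat e_0$, where
\[
\hat e_\kappa=\big(\be_\kappa,\ \be_\kappa'\Gamma+\Gamma\be_\kappa'^{\,\star}\big),\qquad
\hat e_0=\Big(\be_0,\ \be_0'\Gamma+\Gamma\be_0'^{\,\star}+\sum_\kappa\big(\be_\kappa'\Gamma\be_\kappa'^{\,\star}+\nu_\kappa\be_\kappa\be_\kappa^\star\big)\Big).
\]
Since the $\eta_\kappa$ are orthonormal, $\cL^j_0$ is the generator of the equation with drift $\hat e_0$ and diffusion fields $\hat e_\kappa$. This equation is graded if the blocks of $\Gamma$ are ordered lexicographically after those of $\mathbf y$. The Malliavin derivative of $\bS_t$ at time $s$ in direction $\kappa$ solves the linearised equation started from $\be_\kappa(\bS_s)$. It\^o's formula then shows that $(\bS_t,\sigma^W_{\bS_t}+2\sigma^B_{\bS_t})$ solves the equation with coefficients $\hat e_0,\hat e_\kappa$, as claimed in Section \ref{s41}.

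\paragraph{Proof of (i).} Call a family of operators $T$ \emph{tame} if there is $N_0$ with the following property: for all $N,\gamma$ there is $\gamma'$ such that $|Tg|_{N,\gamma'}\lesssim|g|_{N+N_0,\gamma}$. Differential operators with $C_p^\infty$ coefficients are tame. By (G), so is $P^j_{0,t}$, and $\partial_tP^j_{0,t}g=\cL^j_0P^j_{0,t}g$. Duhamel's formula gives
\begin{equation}\label{ode}
\partial_t\cP^j_tg=\cL^j\cP^j_tg,\qquad\cP^j_0g=g,
\end{equation}
coefficient by coefficient. Hence the $P^j_{l,t}$ and all their time derivatives are tame. By Lemma \ref{step}, the Taylor remainder of $Q^{j,s}$ after order $M$ is $\ep^{M+1}$ times a tame family.

Write $Q=Q^{j,1}$ and $u(t)=\sum_{l\le m}\ep^lP^j_{l,t}g$. The Taylor series in $\ep$ of $u(t+\ep^2)-Qu(t)$ is $(e^{\ep^2\partial_t}-\cQ^{j,1})u(t)$. By \eqref{ode} and the definition of $\cL^j$, the series $e^{\ep^2\partial_t}-\cQ^{j,1}$ annihilates $\cP^j_tg$. It has no terms of order below two, and $u(t)-\cP^j_tg$ has no terms of order below $m+1$. Taylor's formula thus gives
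\[
Qu(t)-u(t+h)=\ep^{m+3}R_tg,\qquad0\le t\le1-h,
\]
with $R_t$ tame. Summing over the steps,
\begin{equation}\label{tele}
Q^{n_j}g=u(\tau_j-\bar\theta_jh)+\ep^{m+3}\sum_{i=0}^{n_j-1}Q^{n_j-1-i}R_{ih}g .
\end{equation}
By Taylor's formula in $t$ and \eqref{ode}, $u(\tau_j-\bar\theta_jh)$ equals the series $e^{-\bar\theta_j\ep^2\cL^j}\cP^j_{\tau_j}g$ truncated at order $m$, up to $\ep^{m+1}$ times a tame family applied to $g$.

Now replace the factors in \eqref{product}, from right to left, by their truncated series. Each remainder is then preceded only by exact transition operators, starting from $(\bS_0,0)$. It is therefore the expectation of a function of the chain at some step, and that function is bounded by $|g|_{N,\gamma}$ times a polynomial. Here $N$ depends only on $m$. There are at most $n$ remainders with the factor $\ep^{m+3}$, from \eqref{tele}, and boundedly many with the factor $\ep^{m+1}$. The moment bound for the chain gives (i).

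\paragraph{Proof of (ii).} By \eqref{Lambda}, $\Lambda_l(g)$ is a finite sum of integrals, over bounded sets of times, of products of semigroups $P^j_{0,s}$ and differential operators, applied to $g$. The semigroups appear in increasing order of $j$, and their durations for a given $j$ add up to $\tau_j$. Write each semigroup as an expectation over the flow of $(\bS_t,\Gamma_t)$ on the corresponding time interval, and differentiate under the expectation. By the chain rule and independence of increments, each product becomes $\sum_\mu\E[\partial^\mu g(\bS,\Gamma)H_\mu]$. The weight $H_\mu$ is a polynomial in $C_p^\infty$ functions of the process at intermediate times and in derivatives of the flow evaluated along the process. By (G) it is bounded in $\DD_\infty$, uniformly in the times and in $\theta$. Integration over the times gives (ii).

\paragraph{Proof of (iii).} All the operators involved preserve functions that do not depend on $\Gamma$. On such functions, Lemma \ref{step} shows that the coefficients of $\cQ^{j,s}$ depend on $s$ only through expectations of products of the $I_\iota(s)$ and $I_\iota(1)$. These are polynomials in $s$, as one sees from It\^o's product rule after conditioning at time $s$. The factors in \eqref{Lambda} that involve $\theta$ are $\mathrm{id}+O(\ep^2)$, so $\Lambda_0$ and $\Lambda_1$ do not depend on $\theta$.

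By the symmetry in Lemma \ref{step}, conjugating $\cQ^{j,s}$ by $\mathcal R$ amounts to replacing $\ep$ by $-\ep$. The same is then true of $\cL^j$. The semigroup $P^j_{0,t}$ commutes with $\mathcal R$, because $B$ and $-B$ have the same law. So the property passes to $\cP^j_t$ and $\mathcal T^j$. Since $V_0=0$, the claim follows. \qed

\subsection{Proof of Theorem \ref{main}}

\paragraph{Non-degeneracy of $Y_n$.} We first prove \eqref{ball} with $\delta_n=h$. Choose $\chi_1\in C_b^\infty$ with $0\le\chi_1\le1$, equal to $1$ on $\supp\chi$ and supported in $\{\dist(\cdot,\cK)<\rho\}$. Put
\[
\Delta(\mathbf y,\Gamma)=\det\big(\Psi'(\mathbf y)\,\Gamma\,\Psi'(\mathbf y)^\star\big),\qquad g_\delta=\chi_1(\Psi)\,\psi(\Delta/\delta).
\]
Then $\Delta(\bS^n,\Gamma^n)=\Delta_{Y_n}$. Also $\Delta(\bS,\Gamma)\ge\Delta_Y$, because $\Gamma-\sigma_{\bS}$ is nonnegative definite. For every $N$ there is $\gamma$ with $|g_\delta|_{N,\gamma}\lesssim\delta^{-N}$.

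All derivatives of $g_\delta$ vanish at $(\bS,\Gamma)$ unless $Y\in\supp\chi_1$ and $\Delta_Y\le2\delta$. By (N) this event has probability $O(\delta^{p'})$ for every $p'$. Theorem \ref{smooth}(ii) and the Cauchy--Schwarz inequality give $\Lambda_l(g_\delta)=O(\delta^{p'})$ for all $l$ and $p'$.

Fix an integer $p\ge1$ and apply Theorem \ref{smooth}(i) with $m=4p$. We obtain $N$ such that, for every $p'$,
\[
\PP[Y_n\in\supp\chi,\ \Delta_{Y_n}\le\delta]\le\E g_\delta(\bS^n,\Gamma^n)\lesssim\delta^{p'}+h^{2p}\delta^{-N}.
\]
Take $p'=\max(p,N)$. For $\delta\ge h^{p/N}$ the right side is at most $\delta^p+h^p$. For smaller $\delta$, monotonicity allows us to use the bound at $\delta=h^{p/N}$, which is $O(h^p)$. This proves \eqref{ball}.

\paragraph{Interpolation.} Let $\psi_n=1-\psi(\Delta_{Y_n}/h)$, and define
\[
q_n(f)=\E[\psi_n\,(\chi f)(Y_n)],\qquad\pi_n(f)=\E[(1-\psi_n)(\chi f)(Y_n)],\qquad p_l(f)=\Lambda_l((\chi f)\circ\Psi).
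\]
By \eqref{sob}, $(Y_n)$ is bounded in $\DD_\infty$. The bound on $\pi_n$ follows from \eqref{ball} and the Cauchy--Schwarz inequality.

Put $f_{u,\mu}(y)=y^\mu e^{\ii u\cdot y}$. Apply Lemma \ref{ibp} to $Y_n$ with $\delta_n=h$. Apply it also to $Y$ with $\delta_n=0$, using Theorem \ref{smooth}(ii) and the derivatives of $\chi$ in place of $\chi$. For all $\mu$, $l$ and $L$ we get
\begin{equation}\label{decay}
|q_n(f_{u,\mu})|+|p_l(f_{u,\mu})|\lesssim(1+|u|)^{-L}.
\end{equation}
Up to powers of $\ii$, these quantities are the derivatives of the Fourier transforms of $q_n$ and $p_l$. So $q_n$ and $p_l$ are Schwartz functions, bounded in the Schwartz space uniformly in $n$ and $\theta$. Their dependence on $\theta$ is given by Theorem \ref{smooth}(iii).

Let $R_n=q_n-\sum_{l\le m+1}\ep^lp_l$. Theorem \ref{smooth}(i) and the bound on $\pi_n$ give $|R_n(f_{u,\mu})|\lesssim\ep^{m+2}(1+|u|)^N$. Take the geometric mean of this bound and \eqref{decay}, with weights $\frac{m+1}{m+2}$ and $\frac1{m+2}$:
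\[
|R_n(f_{u,\mu})|\lesssim\ep^{m+1}(1+|u|)^{N-L/(m+2)}.
\]
Since $L$ and $\mu$ are arbitrary, $\ep^{-m-1}R_n$ is bounded in the Schwartz space. So is $p_{m+1}$, and \eqref{dens} follows. Integrating \eqref{dens} and adding the bound on $\pi_n$ gives \eqref{tv}. \qed

\subsection{Proof of Theorem \ref{general}}

Let $Z^n=\Sigma^{-1}V^n$ and recall $Z$ from \eqref{Z}. Put $\bar\zeta_i=\Sigma_{t_{i+1}}(Z_{t_{i+1}}-Z_{t_i})$, and note that $\zeta_i=\Sigma_{t_{i+1}}(Z^n_{t_{i+1}}-Z^n_{t_i})$. By (G) and BDG, the variables $X_t$, $\Sigma^{\pm1}_t$ and $(Z_t-Z_s)/\sqrt{t-s}$ are $\ell$-bounded for every $\ell$.

\subsubsection{A replacement lemma}

For a smooth random field $U$ on $\R^d$, write $U^{(l)}$ for its $l$th derivative at $0$. For $t\in J_i$ put $\vartheta_t=n(t-t_i)$. With coefficients evaluated at $X_{t_i}$, define
\begin{align*}
\mathcal A_t(U,v)={}&\tfrac12U^{(1)}\big[a''[v,v]-b_{00}\big]+\sum_\alpha D^\alpha_tU^{(1)}\big[\tfrac12b_\alpha''[v,v]-\vartheta_tb_{0\alpha}-(1-\vartheta_t)b_{\alpha0}\big]\\
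&-n\sum_{\alpha,\beta}\int_{t_i}^tD^\alpha_sD^\beta_tU^{(1)}[b_{\alpha\beta}]\,ds+\tfrac12\sum_{\alpha,\beta} U^{(2)}[b_{\alpha\beta},b'_{\alpha\beta}v]-\tfrac16\sum_{\alpha,\beta,\beta'} U^{(3)}[b_{\alpha\beta},b_{\beta\beta'},b_{\alpha\beta'}].
\end{align*}

\begin{lem}\label{lind}
Let $t_*$ be a grid point, $s_1,\dots,s_\nu\in[0,t_*]$ and $g\in C^\infty_p$. Let $G$ belong to a $2$-bounded family and depend only on $W$ and the increments of $B$ after $t_*$. Put
\begin{align*}
\mathcal D_n&=\E g\big((Z^n_{s_j})_j,G\big)-\E g\big((Z_{s_j})_j,G\big),\\
U_i(y)&=g\Big(\big(Z^n_{s_j\wedge t_i}+1_{\{s_j\ge t_{i+1}\}}(\Sigma^{-1}_{t_{i+1}}y+Z_{s_j}-Z_{t_{i+1}})\big)_j,\ G\Big).
\end{align*}
Then (a) $|\mathcal D_n|\lesssim\ep|g|_{3,\gamma}$, and (b) $\mathcal D_n=\ep\sum_i\int_{J_i}\E\mathcal A_t(U_i,V^n_{t_i})\,dt+O(\ep^2|g|_{4,\gamma})$.
\end{lem}

\begin{proof}
Let $Z^{(i)}_t=Z^n_{t\wedge t_i}+Z_t-Z_{t\wedge t_i}$. Then $\mathcal D_n=\sum_{t_i<t_*}d_i$, where
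$d_i=\E g((Z^{(i+1)}_{s_j})_j,G)-\E g((Z^{(i)}_{s_j})_j,G)$. For $t_i\ge t_*$ the field $U_i$ is constant and contributes nothing to (b).

We use the following estimate. Let $l'\in\{1,2\}$. Let $\eta$ be a square integrable functional of $w_i$, orthogonal to the chaoses of order less than $l'$, and let $H=O(1)$ be $\mathcal F_{t_i}$-measurable. Then
\begin{equation}\label{dual}
\big|\E[U_i^{(l)}H\eta]\big|\lesssim\ep^{l'}\,|g|_{l+l',\gamma}\,\|\eta\|_{\LL^2}.
\end{equation}
To see this, write $\eta$ as an $l'$-fold It\^o integral over $J_i$, apply duality $l'$ times, and use the Cauchy--Schwarz inequality on $J_i^{l'}$. Derivatives at times inside $J_i$ do not act on $Z^n_{s_j\wedge t_i}$ or on $H$, and all other arguments of $U_i$ are $2$-bounded.

Suppose first that no $s_j$ lies in the interior of $J_i$. Then $d_i=\E[U_i(\zeta_i)-U_i(\bar\zeta_i)]$. Condition on $W$ and on the increments of $B$ outside $J_i$. This fixes $U_i$, and $\bar\zeta_i$ is then centred Gaussian with covariance
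\[
\bar\Theta_i=\int_{J_i}\Sigma_{t_{i+1}}\Sigma_s^{-1}\,\Theta(X_s)\,(\Sigma_{t_{i+1}}\Sigma_s^{-1})^\star ds=\ep^2\Theta(X_{t_i})+\ep^3\Theta^{(1)}+O(\ep^4),
\]
where $\Theta^{(1)}$ is linear in $w_i$. Taylor's formula gives
\[
d_i=\E\Big[U_i^{(1)}[\zeta_i]+\tfrac12U_i^{(2)}[\zeta_i^{\otimes2}-\bar\Theta_i]+\tfrac16U_i^{(3)}[\zeta_i^{\otimes3}]\Big]+O(\ep^4|g|_{4,\gamma}).
\]
Insert Lemma \ref{local}. By \eqref{dual} we may do the following within the same error. In the terms with the factor $\ep^3$, we replace the argument of $U_i^{(l)}$ by its conditional mean $\E_i$. In the terms with the factor $\ep^2$, we keep only the chaoses of orders zero and one. In particular $(\zeta^{(1)})^{\otimes2}-\Theta$ drops out, since it is centred and even in $w_i$.

By the moment formulas of Lemma \ref{local}, the terms with the factor $\ep^3$ yield the first, fourth and fifth terms of $\mathcal A_t$. What remains is $U_i^{(1)}$ applied to
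\[
\ep\sum_\alpha\int_{J_i}\big(\tfrac12b_\alpha''[v,v]-\vartheta_tb_{0\alpha}-(1-\vartheta_t)b_{\alpha0}\big)dW^\alpha_t-\ep n\sum_{\alpha,\beta}b_{\alpha\beta}\int_{J_i}\int_{t_i}^tdW^\alpha_s\,dW^\beta_t .
\]
Duality turns this into the second and third terms. Hence
\[
d_i=\ep\int_{J_i}\E\mathcal A_t(U_i,V^n_{t_i})\,dt+O(\ep^4|g|_{4,\gamma}).
\]
If we stop Taylor's formula one order earlier, we get $d_i=O(\ep^3|g|_{3,\gamma})$. Here we use \eqref{dual} with $l'=2$ for $\zeta^{(1)}$, and with $l'=1$ for $\zeta^{(2)}$ and $(\zeta^{(1)})^{\otimes2}-\Theta$.

At most $\nu$ intervals $J_i$ contain some $s_j$ in their interior. On such an interval, Lemma \ref{step} shows that $Z^n_t-Z^n_{t_i}$ is $\ep$ times an $\E_i$-centred variable, plus $O(\ep^2)$. The increment $Z_t-Z_{t_i}$ is $O(\ep)$ and conditionally centred as above. A first order Taylor expansion and the argument for \eqref{dual} give $d_i=O(\ep^2|g|_{2,\gamma})$. The corresponding term of the sum in (b) is $O(\ep^3|g|_{3,\gamma})$. Summation over $i$ proves (a) and (b).
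\end{proof}

\subsubsection{Expansion for smooth test functions}

Put $\widetilde A=A\diag(\Sigma_{T_1},\dots,\Sigma_{T_k})$ and $\mathbf Z^n=(Z^n_{T_j})_j$, so that $Y_n=(\widetilde A\mathbf Z^n,F)$. Apply Lemma \ref{lind}(b) with $t_*=1$, $s_j=T_j$, $G=(\widetilde A,F)$ and $g(\mathbf z,G)=f(\widetilde A\mathbf z,F)$.

By the chain rule, the integrand of each term of $\mathcal A_t(U_i,V^n_{t_i})$ has the form $g_1\big((Z^n_{T_j\wedge t_i})_j,Z^n_{t_i},G_1\big)$, with $|g_1|_{3,\gamma'}\lesssim|f|_{6,\gamma}$. The vector $G_1$ consists of $X_{t_i}$, $\Sigma_{t_i}$, $\Sigma_{t_{i+1}}^{-1}$, $G$, the increments $Z_{T_j\vee t_{i+1}}-Z_{t_{i+1}}$, and their derivatives $D_s$, $D_t$, $D_sD_t$. It is $2$-bounded and depends on $B$ only through increments after $t_{i+1}$.

Lemma \ref{lind}(a), with $t_*=t_i$, therefore allows us to replace $Z^n$ by $Z$ in $\E\mathcal A_t(U_i,V^n_{t_i})$ at the cost $O(\ep|f|_{6,\gamma})$. The resulting field is $\Xi_{t_{i+1}}$ with the increment of $Z$ over $J_i$ deleted. That increment and its derivatives in $W$ are $O(\ep)$, so restoring it costs $O(\ep|f|_{4,\gamma})$. We conclude that
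\begin{equation}\label{first}
\E f(Y_n)=\E f(Y)+\ep\lambda_n(f)+O(h|f|_{6,\gamma}),\qquad\lambda_n(f)=\sum_i\int_{J_i}\E\mathcal A_t(\Xi_{t_{i+1}},V_{t_i})\,dt .
\end{equation}
By (F), $\lambda_n(f)=\sum_{|\mu|\le3}\E[\partial^\mu f(Y)H_{\mu,n}]$, with weights bounded in $\DD_{d'+6,\infty}$.

By (F) and (G), the integrand of $\lambda_n(f)$ is bounded and equals $c_0(t)+\vartheta_tc_1(t)+o(1)$ for almost every $t$, with bounded functions $c_0,c_1$ independent of $n$. The sawtooth function $\vartheta_t$ converges weakly to $\frac12$ in $L^2[0,1]$. Setting $\vartheta_t=\frac12$ produces \eqref{lambda}. Hence $\lambda_n(f)\to\lambda(f)$ for every $f\in C^\infty_p$.

\subsubsection{Non-degeneracy}

Let $I^i_\iota$ be the iterated integrals of $w_i$. By Lemma \ref{local},
\[
Z^n_{t_{i+1}}-Z^n_{t_i}=\Sigma_{t_i}^{-1}\Big(\ep\zeta^{(1)}+\ep^2\Big(\zeta^{(2)}-\sum_\alpha I^i_\alpha\,b_\alpha'\zeta^{(1)}\Big)\Big)+O(\ep^3)\qquad\text{in }\DD_{1,\infty}.
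\]
The coefficient of $\ep^2$ is a finite sum of products $H_i\eta_i$. Here $H_i$ is $\mathcal F_{t_i}$-measurable, $\eta_i$ is a centred functional of $w_i$, and both are bounded in $\DD_{1,\infty}$. The sums $\sum_i H_i\eta_i$ and $\sum_i\eta_iDH_i$ are martingales, and the terms $H_iD\eta_i$ have disjoint supports. By BDG, $\sum_iH_i\eta_i=O(\sqrt n)$ in $\DD_{1,\infty}$. An incomplete last interval contributes $O(\ep)$ by Lemma \ref{step}. Thus
\[
\mathbf Z^n=\mathbf M^n+O(\ep)\ \text{ in }\DD_{1,\infty},\qquad\mathbf M^n=\ep\sum_{i,\alpha,\beta}\mathbf K^{\alpha\beta}_iI^i_{\alpha\beta},\qquad\mathbf K_i^{\alpha\beta}=\big(K^{\alpha\beta}_{t_i}1_{\{t_{i+1}\le T_j\}}\big)_{j\le k}.
\]
Write $D\mathbf M^n=\phi+\varsigma$, with $\phi=\ep\sum\mathbf K_i^{\alpha\beta}DI^i_{\alpha\beta}$ and $\varsigma=\ep\sum I^i_{\alpha\beta}D\mathbf K_i^{\alpha\beta}$. For $t\in J_i$,
\begin{equation}\label{DI}
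D^{\beta'}_tI^i_{\alpha\beta}=n\Big(1_{\{\beta'=\beta\}}(W^\alpha_t-W^\alpha_{t_i})+1_{\{\beta'=\alpha\}}(W^\beta_{t_{i+1}}-W^\beta_t)\Big).
\end{equation}
So $\phi_t=O(1)$, while $\varsigma_t=O(1)$ by BDG. Hence $\mathbf M^n$ is $1$-bounded. The variable $\varsigma_t$ has the same form as $\mathbf M^n$, so it is $1$-bounded too. Consequently
\begin{equation}\label{DY}
DY_n=(\widetilde A\phi,0)+\mathsf u+O(\ep)\ \text{ in the norm of }L^2[0,1],\qquad\mathsf u_t=\big(D_t\widetilde A\,\mathbf M^n+\widetilde A\varsigma_t,\ D_tF\big),
\end{equation}
and the family $(\mathsf u_t)$ is $1$-bounded.

We now compute the Gram matrix of \eqref{DY}. The mean of $\langle DI^i_{\alpha\beta},DI^i_{\alpha'\beta'}\rangle$ is $1$ if $(\alpha,\beta)=(\alpha',\beta')$ and $0$ otherwise. By BDG and a Riemann sum approximation,
\[
\langle\phi,\phi\rangle=h\sum_{i,\alpha,\beta}\mathbf K^{\alpha\beta}_i(\mathbf K^{\alpha\beta}_i)^\star+O(\ep),\qquad\text{so}\qquad\widetilde A\langle\phi,\phi\rangle\widetilde A^\star=2ACA^\star+O(\ep).
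\]
By \eqref{DI}, each entry of $\langle\phi,\mathsf u\rangle$ is a finite sum of terms
\[
\ep n\sum_i\int_{J_i}G_t\Big(\int_{J_i}\mathsf k(t,s)\,dW^\alpha_s\Big)dt=\ep D^*(\mathsf v)+\ep n\sum_i\int_{J_i}\int_{J_i}\mathsf k(t,s)\,D^\alpha_sG_t\,ds\,dt .
\]
Here $(G_t)$ is $1$-bounded, $\mathsf k$ is a deterministic indicator function, and $\mathsf v_s=n\int_{J_i}G_t\,\mathsf k(t,s)\,dt$ for $s\in J_i$, in the direction of $W^\alpha$. The process $\mathsf v$ is bounded in $\DD_{1,p}(L^2[0,1])$, and $D^*$ maps this space continuously into $\LL^p$. The last sum has $n$ terms of size $O(h^2)$. Hence $\langle\phi,\mathsf u\rangle=O(\ep)$, and
\[
\sigma_{Y_n}=\diag(2ACA^\star,0)+\langle\mathsf u,\mathsf u\rangle+O(\ep).
\]
The lower right block of $\langle\mathsf u,\mathsf u\rangle$ is $\sigma_F$. By \eqref{schur}, $\Delta_{Y_n}\ge\Delta_F\det(ACA^\star)-O(\ep)$. The error term exceeds $\ep^{1/2}$ with probability $O(h^p)$ for every $p$. So for all $p$ and $p'$
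\[
\PP[\Delta_{Y_n}\le\delta]\lesssim(\delta+h^{1/4})^{p'}+h^p .
\]
Taking $p'=4p$ gives \eqref{ball} with $\chi=1$ and $\delta_n=h$. For the limit, \eqref{schur} gives directly $\Delta_Y\ge\Delta_F\det(ACA^\star)$.

\subsubsection{Error bound}

Let $q_n(f)=\E[\psi_nf(Y_n)]$, with $\psi_n=1-\psi(\Delta_{Y_n}/h)$, and let $p_0(f)=\E f(Y)$. By \eqref{ball}, $q_n(f)=\E f(Y_n)+O(h)$ uniformly in $f\in\mathcal E(\gamma)$. The variables $Y_n$ and $Y$ are bounded in $\DD_{d'+8,\infty}$. With $f_{u,\mu}(y)=y^\mu e^{\ii u\cdot y}$, Lemma \ref{ibp} gives
\[
|q_n(f_{u,\mu})|+|p_0(f_{u,\mu})|\lesssim(1+|u|)^{-d'-7},\qquad|\lambda_n(f_{u,\mu})|\lesssim(1+|u|)^{-d'-3}.
\]
The second bound passes to the limit $\lambda$. So $q_n$, $p_0$ and $p_1:=\lambda$ are functions, and $\lambda_n(f_{u,\mu})\to\lambda(f_{u,\mu})$ in $L^2(du)$.

Use \eqref{first} for $|u|\le R$ and the last display for $|u|>R$, with $R=n^{1/(d'+13)}$. Plancherel's identity yields, for every $\mu$,
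\[
\big\|y^\mu(q_n-p_0-\ep p_1)\big\|_{L^2(dy)}\lesssim hR^{6+d'/2}+R^{-7-d'/2}+o(\ep)=2n^{-\frac12-\frac1{2d'+26}}+o(\ep)=o(\ep).
\]
By the Cauchy--Schwarz inequality, $\int(1+|y|)^\gamma|q_n-p_0-\ep p_1|\,dy=o(\ep)$ for every $\gamma$. This proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{BCP} V. Bally, L. Caramellino and G. Poly (2020). Regularization lemmas and convergence in total variation. \emph{Electron. J. Probab.} 25. arXiv:1907.12328.

\bibitem{BT} V. Bally and D. Talay (1996). The law of the Euler scheme for stochastic differential equations I. Convergence rate of the distribution function. \emph{Probab. Theory Related Fields} 104, 43--60.

\bibitem{BGJ} K. Bichteler, J.-B. Gravereaux and J. Jacod (1987). \emph{Malliavin Calculus for Processes with Jumps}. Gordon and Breach.

\bibitem{CKL} E. Cl\'ement, A. Kohatsu-Higa and D. Lamberton (2006). A duality approach for the weak approximation of stochastic differential equations. \emph{Ann. Appl. Probab.} 16, 1124--1154.

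\bibitem{DF} A. Debussche and E. Faou (2012). Weak backward error analysis for SDEs. \emph{SIAM J. Numer. Anal.} 50, 1735--1752.

\bibitem{JP} J. Jacod and P. Protter (1998). Asymptotic error distributions for the Euler method for stochastic differential equations. \emph{Ann. Probab.} 26, 267--307.

\bibitem{KlP} P. E. Kloeden and E. Platen (1992). \emph{Numerical Solution of Stochastic Differential Equations}. Springer.

\bibitem{KM} V. Konakov and E. Mammen (2005). Edgeworth-type expansions for transition densities of Markov chains converging to diffusions. \emph{Bernoulli} 11, 591--641.

\bibitem{KP} T. G. Kurtz and P. Protter (1991). Wong--Zakai corrections, random evolutions, and simulation schemes for SDEs. In \emph{Stochastic Analysis}, 331--346. Academic Press.

\bibitem{N} D. Nualart (2006). \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer.

\bibitem{NY} D. Nualart and N. Yoshida (2019). Asymptotic expansion of Skorohod integrals. \emph{Electron. J. Probab.} 24. arXiv:1801.00120.

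\bibitem{PVY} M. Podolskij, B. Veliyev and N. Yoshida (2020). Edgeworth expansion for Euler approximation of continuous diffusion processes. \emph{Ann. Appl. Probab.} 30, 1971--2003. arXiv:1811.07832.

\bibitem{Ra} M. R\'asonyi (2024). Rate estimates for total variation distance with applications. arXiv:2412.04013.

\bibitem{TT} D. Talay and L. Tubaro (1990). Expansion of the global error for numerical schemes solving stochastic differential equations. \emph{Stochastic Anal. Appl.} 8, 483--509.

\bibitem{TY} C. A. Tudor and N. Yoshida (2023). High order asymptotic expansion for Wiener functionals. \emph{Stochastic Process. Appl.} 164.

\bibitem{Y13} N. Yoshida (2013). Martingale expansion in mixed normal limit. \emph{Stochastic Process. Appl.} 123, 887--933.

\bibitem{Y21} N. Yoshida (2021). Asymptotic expansion of a variation with anticipative weights. arXiv:2101.00089.

\end{thebibliography}

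\end{document}
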